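# Siladić's theorem at every degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Konan generalized Siladić's partition theorem to any number of primary colours, and later to any 0/1-valued energy. These theorems have degree two: the colour of a part is a product of at most two primary colours. He posed the problem of finding analogues of degree $k$. We solve it for every $k$, with explicit difference conditions between consecutive parts and an explicit bijection. We also obtain a polynomial refinement and the distribution of the number of parts. The proof rests on a bijection for a pair of energies, which also extends the Corteel–Lovejoy generalization of Schur's theorem.

## 1. Introduction

We write $\chi(P)=1$ if $P$ holds and $\chi(P)=0$ otherwise. We put $(x;q)_n=\prod_{i=0}^{n-1}(1-xq^i)$. The Gaussian polynomial $\binom{M}{N}_q$ is zero for $M<N$. An ordinary partition $\mu$ has size $|\mu|$ and $\ell(\mu)$ parts.

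### 1.1. Previous results

Let $C$ be a set of *primary colours*. A *minimal energy* is any map $\epsilon:C^2\to\{0,1\}$. For a word $w=c_1\cdots c_N$ over $C$, let $\mathcal O(w)$ be the set of sequences $(n_1,\dots,n_N)$ of positive integers with
$$n_i-n_{i+1}\ge\epsilon(c_i,c_{i+1}).$$
These are the partitions into *primary parts* with colour word $w$. A *secondary part* of colour $cc'$ is an integer $2l+\epsilon(c,c')$ with $l\ge1$.

Siladić [12] found a partition identity in his study of the Lie algebra $A_2^{(2)}$. Dousse [5] refined it with two primary colours. Konan [7] extended it bijectively to $m$ primary colours $a_1,\dots,a_m$, with $\epsilon(a_i,a_j)=\chi(i\le j)$. The strongest version I know of is the following.

**Theorem (Konan [8]).** *For every minimal energy and every word $w$, there is a size-preserving bijection from $\mathcal O(w)$ to the partitions into primary and secondary parts whose colours concatenate to $w$ and whose consecutive parts differ by at least*
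$$
\begin{array}{c|cc}
\text{first}\ \backslash\ \text{second}&\text{primary}&\text{secondary}\\\hline
\text{primary}&1+y&y+z\\
\text{secondary}&1+x+y&x+2y+z
\end{array}\tag{1}
$$
*Here $x$ and $z$ are the energies inside the first and second colours, and $y$ is the energy from the last letter of the first colour to the first letter of the second.*

In [9], Konan proved a Sylvester-style correspondence between "flat" and "regular" partitions at degrees one and two, extending work of Xiong and Keith [14]. He refined the degree-one case in [10]. Flat partitions are defined in [9] at every degree $k$, and the following problem is posed there:

> A major subsequent work would be to find a suitable energy to define regular partitions for degree $k$ and which would allow us to state an analogue of [the flat–regular theorem] at degree $k$. This problem appears to be closely related to the problem of finding a generalization to weighted words at degree $k$ of the result stated in [8].

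To my knowledge, both problems have remained open for $k\ge3$. Theorems A and B below solve them.

Colours of higher degree do occur in the generalizations of Schur's theorem due to Andrews [2, 3] and Corteel–Lovejoy [4], and in their overpartition extensions [6, 13]. There a colour is a *set* of primary colours, so letters cannot be repeated or reordered, and the energy is a fixed one.

### 1.2. Partitions of degree $k$

Adjoin a *ground* letter $g\notin C$. Put $A=C\cup\{g\}$, and extend $\epsilon$ by
$$\epsilon(c,g)=1,\qquad \epsilon(g,c)=\epsilon(g,g)=0\qquad(c\in C).$$
For a word $W=\sigma_1\cdots\sigma_L$ over $A$, put
$$\operatorname{maj}(W)=\sum_{p=1}^L p\,\epsilon(\sigma_p,\sigma_{p+1}),\qquad\text{where }\sigma_{L+1}=g.$$
Appending letters $g$ does not change $\operatorname{maj}$. Fix $k\ge1$. For $u,v\in A^k$ with $uv=\sigma_1\cdots\sigma_{2k}$, put
$$\epsilon_k(u,v)=\sum_{p=1}^{2k-1}\min(p,2k-p)\,\epsilon(\sigma_p,\sigma_{p+1}).$$

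Following [9], a *flat partition of degree $k$* is a sequence of integers $n_1,\dots,n_s$ with colours $u_1,\dots,u_s\in A^k$ such that $u_s\ne g^k$ and
$$n_j-n_{j+1}=\epsilon_k(u_j,u_{j+1})\qquad(1\le j\le s).$$
Here $n_{s+1}=0$ and $u_{s+1}=g^k$. We say that it has $s$ parts.

We now define the new energy. For $u,v\in A^k\setminus\{g^k\}$, let $c$ be the last non-ground letter of $u$, and let $c'$ be the first non-ground letter of $v$. Let $\gamma$ be the number of letters $g$ between these two letters in $uv$. Put
$$
D_k(u,v)=\epsilon_k(u,v)+k\,\delta(u,v),\qquad
\delta(u,v)=\begin{cases}0&\text{if }\gamma<k,\\ \epsilon(c,c')&\text{if }\gamma=k,\\ 1&\text{if }\gamma>k.\end{cases}\tag{2}
$$

**Definition.** A *regular partition of degree $k$* is a sequence $\lambda$ of integers $n_1,\dots,n_s$ with colours $u_1,\dots,u_s\in A^k\setminus\{g^k\}$ such that
$$n_j=\operatorname{maj}(u_j)+k\,l_j\ \text{ with }l_j\in\mathbb Z_{\ge0},\qquad n_j-n_{j+1}\ge D_k(u_j,u_{j+1})\quad(j<s).$$
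Its size is $|\lambda|=\sum n_j$. Its *perimeter* is the number of parts plus the total slack, measured in units of $k$:
$$\operatorname{per}(\lambda)=s+l_s+\frac1k\sum_{j<s}\bigl(n_j-n_{j+1}-D_k(u_j,u_{j+1})\bigr).$$

For a flat or regular partition, the *word* $c_1\cdots c_N$ is obtained from $u_1\cdots u_s$ by erasing every $g$. The *marked word* also records the position $r_i\in\{1,\dots,k\}$ of each $c_i$ within its colour. Let $\mathcal R_k(w)$ be the set of regular partitions of degree $k$ with word $w$.

Every non-commutative product of at most $k$ primary colours occurs as a colour, padded with ground letters in all possible ways. We have $\mathcal R_1(w)=\mathcal O(w)$. In §5.1 we check that $\mathcal R_2(w)$ is exactly the set defined by (1).

### 1.3. New results

Throughout, $\epsilon$ is any minimal energy, $k\ge1$, and $w$ is a word of length $N\ge1$ over $C$.

**Theorem A (Siladić's theorem at degree $k$).** *There is an explicit size-preserving bijection $\Phi_k:\mathcal O(w)\to\mathcal R_k(w)$. It satisfies $\operatorname{per}(\Phi_k\lambda)=\lceil\operatorname{per}(\lambda)/k\rceil$.*

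For example, take $C=\{a_1,\dots,a_m\}$ and $P\subseteq\{1,\dots,m\}$. Let $\epsilon(a_i,a_j)=\chi(i<j)$ for $i\neq j$, and let $\epsilon(a_i,a_i)=\chi(i\in P)$. Partitions into primary parts are then multisets of coloured positive integers in which parts of colour $a_i$, $i\in P$, are distinct. Let $\nu_i(\lambda)$ count the letters $a_i$ in the word of $\lambda$. Summing over all regular partitions of degree $k$, including the empty one, gives
$$\sum_{\lambda}a_1^{\nu_1(\lambda)}\cdots a_m^{\nu_m(\lambda)}q^{|\lambda|}=\frac{\prod_{i\in P}(-a_iq;q)_\infty}{\prod_{i\notin P}(a_iq;q)_\infty}.$$
This identity involves $(m+1)^k-1$ colours. The main theorem of [7] is the case $k=2$, $P=\{1,\dots,m\}$.

**Theorem B (flat–regular correspondence at degree $k$).** *There is an explicit bijection from flat partitions of degree $k$ to regular partitions of degree $k$. It preserves the size and the marked word, and it sends the number of parts to the perimeter.*

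The next theorem refines Theorem A and treats a second boundary condition. Let $\mathcal R_k^0(w)$ be defined like $\mathcal R_k(w)$, except that $l_j=-1$ is also allowed when $u_j$ does not end in $g$.

**Theorem C.** *Put $Q=q^k$.*

*(i) For every $M\ge0$,*
$$\sum_{\lambda\in\mathcal R_k(w),\ \operatorname{per}(\lambda)\le M}q^{|\lambda|}=q^{\operatorname{maj}(w)}\binom{kM}{N}_q.$$

*(ii) The elements of $\mathcal R_k(w)$ with exactly $s$ parts have generating function*
$$\frac{q^{\operatorname{maj}(w)}}{(Q;Q)_s}\sum_{j=0}^s(-1)^jQ^{j(j-1)/2}\binom sj_Q\binom{k(s-j)}{N}_q.$$

*(iii) The elements of $\mathcal R^0_k(w)$ with exactly $s$ parts have generating function $q^{-N}$ times the series in (ii).*

All three theorems follow from Theorem D in §2. That theorem also extends the Corteel–Lovejoy theorem to every minimal energy (Corollary E).

## 2. A bijection for two energies

Fix $N\ge1$ and two sequences $\theta,e\in\{0,1\}^{N-1}$. Divide the indices $1\le i<N$ into four sets:
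$$
\begin{array}{c|cccc}
\text{set}&O&H&V&X\\\hline
(\theta_i,e_i)&(0,0)&(1,0)&(0,1)&(1,1)
\end{array}
$$

**The set $F(\theta,e)$.** Its elements are the integer sequences $f=(f_1,\dots,f_N)$ with $f_1\ge1$ and $f_{i+1}-f_i\ge\theta_i$. Put
$$\operatorname{Des}(f)=\{N\}\cup\{i<N:\ e_i=1\text{ or }f_{i+1}-f_i>\theta_i\}.$$
The *weight* of $f$ is $\sum_{i\in\operatorname{Des}(f)}f_i$. Its *length* is $f_N$, and its *type* is the set $O\cap\operatorname{Des}(f)$.

**The set $R(\theta,e)$.** Choose a set of cuts $Z=\{z_1<\dots<z_{s-1}\}$ with
$$H\cup X\subseteq Z\subseteq\{1,\dots,N-1\}.$$
Put $z_0=0$, $z_s=N$, and
$$E_j=\sum_{z_{j-1}<i<z_j}e_i,\qquad \Delta_j=E_j+1+e_{z_j}-\theta_{z_j}\quad(j<s),\qquad\Delta_s=E_s+1.$$
The elements of $R(\theta,e)$ are the pairs $(Z,m)$, where $m=(m_1,\dots,m_s)$ is an integer sequence with
$$m_j-m_{j+1}\ge\Delta_j\quad(1\le j\le s),\qquad m_{s+1}=0.$$
The *weight* of $(Z,m)$ is $\sum m_j$. Its *length* is $s+\sum_j(m_j-m_{j+1}-\Delta_j)$, and its *type* is $O\cap Z$.

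**Theorem D.** *There is an explicit bijection $F(\theta,e)\to R(\theta,e)$ preserving weight, length and type.*

We encode each object as a minimal object together with an ordinary partition, as is usual in the method of weighted words [1]. We then pass between the two encodings one index at a time.

**Proof.** Fix a type $K\subseteq O$. For $1\le i<N$ put
$$\alpha_i=\chi(i\in H\cup X\cup K),\qquad d_i=\chi(i\in V\cup X\cup K),$$
and put $d_N=1$. For $0\le t\le N-1$ define
$$\eta_t=\sum_{i=1}^t\alpha_i+\sum_{i=t+1}^Nd_i\ \ge1.$$
Then $\eta_t-\eta_{t-1}$ equals $1$ for $t\in H$, equals $-1$ for $t\in V$, and is $0$ otherwise.

For $J\subseteq H\cup V$ define
$$\Omega(J)=\sum_{j=1}^N\bigl(d_j+\chi(j\in J)\bigr)\Bigl(1+\sum_{i=1}^{j-1}\bigl(\alpha_i+\chi(i\in J)\bigr)\Bigr).$$
If $t\in(H\cup V)\setminus J$, then exactly one of $\alpha_t,d_t$ equals $1$. Hence
$$\Omega(J\cup\{t\})-\Omega(J)=1+\sum_{i<t}\alpha_i+\sum_{j>t}d_j+|J|=\max(\eta_{t-1},\eta_t)+|J|.\tag{3}$$

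For $0\le t\le N-1$, let $T_t$ be the set of pairs $(J,\mu)$ such that

- $J\subseteq\{i\in V:i\le t\}\cup\{i\in H:i>t\}$;
- $\mu$ is an ordinary partition, possibly empty, with all parts at most $\eta_t+|J|$.

Give such a pair the weight $\Omega(J)+|\mu|$ and the length $\eta_{N-1}+|J|+\ell(\mu)$. We construct bijections, each preserving weight and length,
$$\{f\text{ of type }K\}\longleftrightarrow T_0\longleftrightarrow T_1\longleftrightarrow\cdots\longleftrightarrow T_{N-1}\longleftrightarrow\{(Z,m)\text{ of type }K\}.$$

*Step 1: the left end.* Given $f$ of type $K$, let $J=H\cap\operatorname{Des}(f)$. Then
$$\operatorname{Des}(f)=V\cup X\cup K\cup J\cup\{N\},$$
and this set has $\eta_0+|J|$ elements. Put $I=\{0\}\cup(\operatorname{Des}(f)\setminus\{N\})$. For any $J\subseteq H$, the sequences with this descent set are exactly those of the form
$$f_1=1+x_0,\qquad f_{i+1}-f_i=\alpha_i+\chi(i\in J)+x_i,$$
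where $x_i\ge0$ is arbitrary for $i\in I$ and $x_i=0$ for $i\notin I$.

As $i$ runs through $I$, the number $\#\{j\in\operatorname{Des}(f):j>i\}$ takes each of the values $1,\dots,\eta_0+|J|$ once. Let $\mu$ have $x_i$ parts equal to this number. Then $f\mapsto(J,\mu)$ is a bijection onto $T_0$.

When all $x_i$ vanish, the weight of $f$ is $\Omega(J)$. In general the $x_i$ add $|\mu|$ to it. Also
$$f_N=1+\sum_i\alpha_i+|J|+\sum_i x_i=\eta_{N-1}+|J|+\ell(\mu).$$

*Step 2: the right end.* Given $(Z,m)$ of type $K$, let $J=V\cap Z$. Then $Z=H\cup X\cup K\cup J$ and $s=\eta_{N-1}+|J|$. For $1\le j\le s$, let $\mu$ have $m_j-m_{j+1}-\Delta_j$ parts equal to $j$. Then $(Z,m)\mapsto(J,\mu)$ is a length-preserving bijection onto $T_{N-1}$, and
$$\sum_jm_j=\sum_jj\Delta_j+|\mu|.$$

If $i<N$ and $i\notin Z$, then $e_i=d_i$ and $i\notin J$. If $i\in Z$, then $1+e_i-\theta_i=d_i+\chi(i\in J)$, since both sides equal $0,1,1,2$ on $H,X,K,J$ respectively. Together with $d_N=1$, this gives
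$$\Delta_j=\sum_{z_{j-1}<i\le z_j}\bigl(d_i+\chi(i\in J)\bigr)\qquad(1\le j\le s).$$
An index $i$ belongs to the interval $(z_{j-1},z_j]$ with $j=1+\sum_{t<i}(\alpha_t+\chi(t\in J))$. Therefore $\sum_jj\Delta_j=\Omega(J)$, and the weight is preserved.

*Step 3: from $T_{t-1}$ to $T_t$.* Let $(J,\mu)\in T_{t-1}$, and let $B=\eta_{t-1}+|J|$ be the current bound on the parts of $\mu$. Apply the following rule.

- If $t\in H$ and $t\in J$, remove $t$ from $J$ and add a part $B$ to $\mu$.
- If $t\in V$ and $\mu$ has a part $B$, remove one such part and add $t$ to $J$.
- Otherwise, do nothing.

The rule preserves $|J|+\ell(\mu)$, and hence the length. By (3), the first move lowers $\Omega$ by $\eta_t+|J|-1=B$, and the second raises $\Omega$ by $\eta_{t-1}+|J|=B$. So the weight is preserved too.

It remains to check that the rule is a bijection. If $t\notin H\cup V$, then $T_{t-1}=T_t$.

Suppose $t\in H$, so that $\eta_t=\eta_{t-1}+1$. The pairs in $T_{t-1}$ with $t\notin J$ are exactly the elements of $T_t$ in which no part attains the bound $\eta_t+|J|$. The pairs with $t\in J$ map bijectively onto the elements of $T_t$ in which the bound is attained, because $\eta_t+|J\setminus\{t\}|=B$.

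Suppose $t\in V$, so that $\eta_t=\eta_{t-1}-1$. The pairs in $T_{t-1}$ with no part $B$ are exactly the elements of $T_t$ whose set does not contain $t$. The other pairs map bijectively onto the elements of $T_t$ whose set contains $t$, because $\eta_t+|J\cup\{t\}|=B$. $\square$

## 3. Proof of Theorem B

Fix a marked word $(c_1,r_1),\dots,(c_N,r_N)$. For $i<N$ put
$$\theta_i=\chi(r_i\ge r_{i+1}),\qquad\gamma_i=k\theta_i+r_{i+1}-r_i-1,\qquad
e_i=\begin{cases}\epsilon(c_i,c_{i+1})&\text{if }\gamma_i=0,\\1&\text{if }\gamma_i>0.\end{cases}$$
Then $0\le\gamma_i\le k-1$. It is the least number of ground letters that the marks allow between $c_i$ and $c_{i+1}$. We use the notation of §2 for this pair $\theta,e$.

If $i\in H$, then $\theta_i=1$ and $\gamma_i=0$, so $r_i-r_{i+1}=k-1$. Thus
$$i\in H\ \Longrightarrow\ r_i=k.\tag{4}$$
For $K\subseteq O$ put
$$\kappa(K)=\sum_{i\in V\cup X\cup K\cup\{N\}}(k-r_i).$$
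We identify the flat partitions having this marked word with $F(\theta,e)$, and the regular ones with $R(\theta,e)$. On both sides we show that
$$\text{size}=k\cdot\text{weight}-\kappa(\text{type}).\tag{5}$$

### Flat partitions

A flat partition is determined by the word $W=u_1\cdots u_s=\sigma_1\sigma_2\cdots$, which we continue with letters $g$. Put $h_p=\sum_{t\ge p}\epsilon(\sigma_t,\sigma_{t+1})$. The sums of the $h_p$ over the $j$th and $(j+1)$st blocks of $k$ positions differ by $\epsilon_k(u_j,u_{j+1})$. The sum over the $(s+1)$st block is zero. Hence $n_j$ is the sum over the $j$th block, and
$$\sum_j n_j=\sum_p h_p=\operatorname{maj}(W).\tag{6}$$

Let $f_i$ be the number of the block containing $c_i$. Then $c_i$ is in position $p_i=k(f_i-1)+r_i$, and
$$p_{i+1}-p_i-1=\gamma_i+k(f_{i+1}-f_i-\theta_i).$$
So the positions are positive and increasing exactly when $f\in F(\theta,e)$. This identifies the flat partitions with $F(\theta,e)$. The number of parts is the length $f_N$.

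Ground letters contribute nothing to $\operatorname{maj}(W)$. The letter $c_i$ contributes $p_i$ if it is followed by $g$, or if it is followed directly by $c_{i+1}$ and $\epsilon(c_i,c_{i+1})=1$. Otherwise it contributes nothing. Thus it contributes exactly when $i\in\operatorname{Des}(f)$, and
$$\operatorname{maj}(W)=\sum_{i\in\operatorname{Des}(f)}\bigl(kf_i-(k-r_i)\bigr).$$
By (4), this is (5).

### Regular partitions

To choose colours $u_1,\dots,u_s\ne g^k$ with the given marked word is to cut that word into nonempty pieces with strictly increasing marks. This is the choice of a set $Z\supseteq H\cup X$. Put
$$S_j=\{i:z_{j-1}<i<z_j,\ e_i=1\}\cup\{z_j\}.$$
Then $|S_j|=E_j+1$ and $\operatorname{maj}(u_j)=\sum_{i\in S_j}r_i$. We claim that, for $j<s$ and $z=z_j$,
$$D_k(u_j,u_{j+1})=\sum_{i\in S_j}r_i+\sum_{i\in S_{j+1}}(k-r_i)+k(e_z-\theta_z).\tag{7}$$

In $u_ju_{j+1}$, the number of ground letters between $c_z$ and $c_{z+1}$ is $\gamma=\gamma_z+k(1-\theta_z)$. The contributions to $\epsilon_k(u_j,u_{j+1})$ are as follows.

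- The letters before $c_z$ contribute $\sum_{i\in S_j\setminus\{z\}}r_i$.
- The letters after $c_z$ contribute $\sum_{i\in S_{j+1}}(k-r_i)$.
- The letter $c_z$ contributes $r_z$, unless $\gamma=0$ and $\epsilon(c_z,c_{z+1})=0$. This exception means $z\in H$. By (4), the contribution is therefore $r_z-k\chi(z\in H)$.

Moreover, (2) gives $\delta(u_j,u_{j+1})=1$ exactly when $\theta_z=0$ and $e_z=1$, that is, when $z\in V$. Since $\chi(z\in V)-\chi(z\in H)=e_z-\theta_z$, the claim follows.

Now let $n_j=\operatorname{maj}(u_j)+kl_j$ with arbitrary integers $l_j$, and put $m_j=l_j+E_j+1$. Then
$$n_j=km_j-\sum_{i\in S_j}(k-r_i).\tag{8}$$
By (7) and (8),
$$n_j-n_{j+1}-D_k(u_j,u_{j+1})=k(m_j-m_{j+1}-\Delta_j)\quad(j<s),\qquad l_s=m_s-\Delta_s.\tag{9}$$
In terms of the $l_j$, the difference conditions read
$$l_j-l_{j+1}\ge E_{j+1}+1+e_{z_j}-\theta_{z_j}.\tag{10}$$
The right side is nonnegative, so $l_s\ge0$ implies $l_j\ge0$ for all $j$. Hence (9) identifies the regular partitions with $R(\theta,e)$, and it identifies the perimeter with the length.

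For an object of type $K$, the sets $S_j$ partition $H\cup V\cup X\cup K\cup\{N\}$. Summing (8) and using (4) gives (5).

The bijection of Theorem D preserves weight and type, so by (5) it preserves size. It also preserves length, so it sends the number of parts to the perimeter. $\square$

## 4. Proofs of Theorems A and C

**Proof of Theorem A.** Let $\mathcal W(w)$ be the set of words over $A$ that do not end in $g$ and that reduce to $w$ when every $g$ is erased. Given $W\in\mathcal W(w)$ of length $L$, append fewer than $k$ letters $g$ so that it can be cut into blocks of length $k$. This identifies $\mathcal W(w)$ with the flat partitions of degree $k$ and word $w$, as in [9]. The flat partition has $\lceil L/k\rceil$ parts, and its size is $\operatorname{maj}(W)$ by (6).

Theorem B therefore gives a bijection $\Psi_k:\mathcal W(w)\to\mathcal R_k(w)$ with
$$|\Psi_k(W)|=\operatorname{maj}(W),\qquad\operatorname{per}(\Psi_k(W))=\lceil L/k\rceil.$$
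Since $\mathcal R_1(w)=\mathcal O(w)$, we may take $\Phi_k=\Psi_k\circ\Psi_1^{-1}$. $\square$

**Proof of Theorem C.** Each sequence of $s$ colours has a least regular partition $\lambda^{\min}$, in which $l_s=0$ and all differences are minimal. As in Step 2 of §2, the regular partitions with these colours correspond to the ordinary partitions $\mu$ with parts at most $s$. Under this correspondence,
$$|\lambda|=|\lambda^{\min}|+k|\mu|,\qquad\operatorname{per}(\lambda)=s+\ell(\mu).$$
The sum of $Q^{|\mu|}$ is

- $1/(Q;Q)_s$ with no further restriction;
- $\binom Ms_Q$ under the restriction $\operatorname{per}\le M$;
- $Q^{M-s}\binom{M-1}{s-1}_Q$ under the restriction $\operatorname{per}=M$.

(i) At degree one there is a single colour sequence, with $s=N$ and $|\lambda^{\min}|=\operatorname{maj}(w)$. So the elements of $\mathcal O(w)$ of perimeter at most $kM$ have generating function $q^{\operatorname{maj}(w)}\binom{kM}N_q$. Now apply Theorem A.

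(ii) Let $G_s$ be the sum of $q^{|\lambda^{\min}|}$ over the sequences of $s$ colours of degree $k$ with word $w$. Part (i) says that
$$\sum_s\binom Ms_QG_s=q^{\operatorname{maj}(w)}\binom{kM}N_q\qquad(M\ge0).\tag{11}$$
By $Q$-binomial inversion,
$$G_s=q^{\operatorname{maj}(w)}\sum_{j=0}^s(-1)^jQ^{j(j-1)/2}\binom sj_Q\binom{k(s-j)}N_q.$$
The required series is $G_s/(Q;Q)_s$.

(iii) If $u_j$ ends in $g$ and $j<s$, then $z_j\notin H$ by (4), so (10) gives $l_j>l_{j+1}$. Hence, for $\mathcal R^0_k(w)$ too, the lower bound on $l_s$ implies all the other lower bounds. It follows that $\mathcal R^0_k(w)$ arises from $\mathcal R_k(w)$ by subtracting $k$ from every part of those partitions whose last mark is $r_N=k$.

Let $G_s'$ be the contribution to $G_s$ of the colour sequences with $r_N=k$. The required series is
$$\frac{G_s+(Q^{-s}-1)G_s'}{(Q;Q)_s}.$$
Under $\Psi_k$, the partitions with $r_N=k$ and perimeter $M\ge1$ correspond to the words of length exactly $kM$. Under $\Psi_1$, these words correspond to the elements of $\mathcal O(w)$ of perimeter $kM$. Therefore
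$$\sum_sQ^{M-s}\binom{M-1}{s-1}_QG_s'=q^{\operatorname{maj}(w)+kM-N}\binom{kM-1}{N-1}_q.$$
Multiplying by $Q^{-M}(1-Q^M)$ gives
$$\sum_s\binom Ms_Q(Q^{-s}-1)G_s'=(q^{-N}-1)\,q^{\operatorname{maj}(w)}\binom{kM}N_q.$$
The system (11) is unitriangular, so comparison gives $(Q^{-s}-1)G_s'=(q^{-N}-1)G_s$. The required series is thus $q^{-N}G_s/(Q;Q)_s$. $\square$

## 5. Special cases and consequences

### 5.1. Degree two is Konan's theorem

Let $k=2$. The parts of colour $cg$ are the odd positive integers, and those of colour $gc$ are the even positive integers. Together they are the primary parts of colour $c$. The parts of colour $cc'$ are the secondary parts.

For $b,c,c',b'\in C$, put $x=\epsilon(b,c)$, $y=\epsilon(c,c')$ and $z=\epsilon(c',b')$. Formula (2) gives
$$
\begin{array}{c|ccc}
D_2&c'g&gc'&c'b'\\\hline
cg&2&1+2y&1+z\\
gc&1+2y&2&2y+z\\
bc&1+x+2y&2+x&x+2y+z
\end{array}
$$
Each entry exceeds the corresponding entry of (1) by $0$, $y$ or $1-y$, hence by $0$ or $1$. Each entry also has the same parity as the difference that it bounds. So the two systems of conditions are equivalent, and Theorem A at $k=2$ is Konan's theorem. I do not claim that $\Phi_2$ is the same map as his.

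Three other boundary conditions are treated in [8]. The one allowing primary parts $\ge0$ and secondary parts $2l+\epsilon(c,c')$ with $l\ge0$ follows from Theorem C(iii) at $k=1,2$. The two versions with upper bounds follow by symmetry: reverse the partition and its word, transpose $\epsilon$, and replace primary parts $n$ by $1-n$ and secondary parts $n$ by $2-n$. This operation preserves (1).

### 5.2. An example at degree three

Take Siladić's energy: $C=\{a,b\}$, with $\epsilon(b,a)=0$ and the other three values equal to $1$. Let $W=bab\,ggg\,aba$. Then $w=bababa$ and $\operatorname{maj}(W)=21$.

At $k=1$ we have $f=(1,2,3,7,8,9)$, $H=\{1,3,5\}$ and $X=\{2,4\}$. Step 1 gives $(J,\mu)=(\{3\},(2,2))$. Step 3 changes this to $(\varnothing,(5,2,2))$. Hence
$$\Psi_1(W)=6_b+6_a+3_b+3_a+2_b+1_a.$$

At $k=3$ we have $f=(1,1,1,3,3,3)$, $O=\{1,5\}$, $V=\{2,4\}$ and $H=\{3\}$. The type is $K=\varnothing$, and $(\eta_0,\dots,\eta_5)=(3,3,2,3,2,2)$. Step 3 acts at $t=3$ and $t=4$:
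$$(\{3\},\varnothing)\mapsto(\varnothing,(3))\mapsto(\{4\},\varnothing).$$
So $Z=\{3,4\}$, and
$$\Phi_3(6_b+6_a+3_b+3_a+2_b+1_a)=11_{bab}+7_{agg}+3_{gba}.$$

### 5.3. Schur's theorem for every minimal energy

Call a nonempty word over $C$ a *run* if $\epsilon$ vanishes on each pair of consecutive letters. Write $|u|$ for the length of a word $u$.

**Corollary E.** *For every word $w=c_1\cdots c_N$, there is a sum-preserving bijection between*

- *the sequences $(f_1,\dots,f_N)$ of positive integers with $f_{i+1}-f_i\ge\epsilon(c_i,c_{i+1})$, and*
- *the partitions $m_1+\dots+m_s$, coloured by runs $u_1,\dots,u_s$ with $u_1\cdots u_s=w$, such that*
$$m_s\ge|u_s|,\qquad m_j-m_{j+1}\ge|u_j|+\chi(u_ju_{j+1}\text{ is a run})\quad(j<s).$$

**Proof.** Apply Theorem D with $\theta_i=\epsilon(c_i,c_{i+1})$ and $e_i=1$ for all $i$. Every index lies in $\operatorname{Des}(f)$, so the weight of $f$ is $\sum f_i$. The cut sets are the factorizations of $w$ into runs. Finally $E_j+1=|u_j|$, and $1-\theta_{z_j}=\chi(u_ju_{j+1}\text{ is a run})$. $\square$

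For $C=\{1,\dots,n\}$ and $\epsilon(i,j)=\chi(i\ge j)$, the runs are the $2^n-1$ nonempty subsets of $C$. Forgetting the order of the letters of $w$ then gives the Corteel–Lovejoy theorem [4, Theorem 1.2], which contains Andrews' theorems [2, 3]. Corollary E preserves the whole word $w$ and allows any minimal energy. Thus the generalizations of Schur's and Siladić's theorems in [4] and [8] are both cases of Theorem D.

### 5.4. Why the ground letters are needed

A more obvious candidate at degree three would use the sums of one, two or three consecutive primary parts, with minimal differences depending only on their colours. This fails already for one colour $a$ with $\epsilon(a,a)=1$.

The parts would be $j_a$, $(2j+1)_{aa}$ and $(3j+3)_{aaa}$ with $j\ge1$. The identity for $w=aa$ forces the minimal difference between primary parts to be $2$. For $w=aaa$, the partitions with two parts would then need to have generating function
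$$\frac{q^6-q^9}{(q;q)_3}-\frac{q^6}{1-q^3}=\frac{q^6}{(q;q)_2}-\frac{q^6}{1-q^3}.$$
This has a pole at each primitive cube root of unity. On the other hand, for any choice of minimal differences, summing over the first part and then the second gives a rational function with denominator dividing $(1-q^2)(1-q^4)$. So no such choice works. Padding the colours with ground letters supplies the additional parts that are needed.

## References

1. K. Alladi and B. Gordon, Generalizations of Schur's partition theorem, *Manuscripta Math.* 79 (1993), 113–126.
2. G. E. Andrews, A new generalization of Schur's second partition theorem, *Acta Arith.* 14 (1968), 429–434.
3. G. E. Andrews, A general theorem on partitions with difference conditions, *Amer. J. Math.* 91 (1969), 18–24.
4. S. Corteel and J. Lovejoy, An iterative-bijective approach to generalizations of Schur's theorem, *European J. Combin.* 27 (2006), 496–512.
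5. J. Dousse, Siladić's theorem: weighted words, refinement and companion, *Proc. Amer. Math. Soc.* 145 (2017), 1997–2009.
6. J. Dousse, Unification, refinements and companions of generalisations of Schur's theorem, arXiv:1606.09623.
7. I. Konan, A bijective proof and generalization of Siladić's theorem, arXiv:1906.00089.
8. I. Konan, Weighted words at degree two, I: Bressoud's algorithm as an energy transfer, *Ann. Inst. Henri Poincaré D* 9 (2022), 605–642; arXiv:2001.10927.
9. I. Konan, Weighted words at degree two, II: flat partitions, regular partitions, and application to level one perfect crystals, *Electron. J. Combin.* 29(1) (2022), P1.54; arXiv:2002.00300.
10. I. Konan, Systematic study of Schmidt-type partitions via weighted words, arXiv:2212.13555.
11. I. Schur, Zur additiven Zahlentheorie, *Sitzungsber. Preuss. Akad. Wiss.* (1926), 488–495.
12. I. Siladić, Twisted $\mathfrak{sl}(3,\mathbb C)^\sim$-modules and combinatorial identities, *Glas. Mat. Ser. III* 52(72) (2017), 53–77.
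13. L. Velenik, An iterative-bijective approach to asymmetric generalizations of Schur's theorem, arXiv:2510.00846.
14. X. Xiong and W. J. Keith, Euler's partition theorem for all moduli and new companions to Rogers–Ramanujan–Andrews–Gordon identities, *Ramanujan J.* 49 (2019), 555–565.
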